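\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PV}{\mathrm{PV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Vortex dynamics in a zero temperature two-dimensional superfluid\\
at fourth order in the core size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the equations of motion of any number of Gross-Pitaevskii vortices in the plane through fourth order in the ratio of core size to spacing. This is one order beyond existing results, and is the first order at which sound carries energy away. The second-order Lagrangian is elementary and contains a logarithm of the core size that cannot be removed. The fourth order involves dilogarithms, a memory force, and one new core constant, fixed by a linear radial equation. We obtain the energy and momentum of a vortex-antivortex pair to this order. We then show that a pair of size $d$ which scatters off a third vortex shrinks by a fraction $C(\xi/d)^4$, where $\xi$ is the healing length. The coefficient $C$ is strictly positive except at one impact parameter, and we find it exactly near that value and for distant collisions.
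\end{abstract}

\tableofcontents

\section{Introduction}

Whether the vortices of a planar Bose gas live long enough to cluster depends on their coupling to sound. When the healing length $\xi$ is much smaller than their spacing $r_*$, the vortices of the Gross-Pitaevskii (GP) equation move as point vortices \cite{neu,bjs}, with corrections in even powers of $\epsilon=\xi/r_*$. Lucas and Sur\'owka \cite{ls} studied the order $\epsilon^2$ by integrating sound out of the action. They evaluated the result for two vortices and left the three- and four-body integrals undone. They concluded that no logarithm of $\xi$ enters the equations of motion, and that a vortex-antivortex pair does not annihilate. The order $\epsilon^2$ is conservative, however. Energy first leaves the vortices at order $\epsilon^4$.

Our aim is to find the dynamics of $N$ vortices through order $\epsilon^4$, with both conservative and dissipative terms. On the way we obtain the order $\epsilon^2$ Lagrangian in closed form for every $N$, including a logarithmic term omitted in \cite{ls}. We then return to annihilation. An isolated pair persists, but one additional vortex is enough to make it shrink.

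The closest earlier results for general configurations stop at order $\epsilon^2$. Llewellyn Smith, Chu and Hu \cite{lch} derived that order for vortices in a classical gas, and found a logarithm of the Mach number. Steady flows were treated in \cite{leppington,ck}. For the GP equation, del Pino, Juneman and Musso \cite{djm} justified an expansion of Ovchinnikov and Sigal \cite{os}: they locate the vortices to within $\mathcal O(\epsilon^{3-\sigma})$, for any $\sigma>0$, in terms of the solution of a wave equation. At order $\epsilon^4$ the radiated power is classical \cite{howe,os}, and the shrinking of a scattered pair has been seen in simulations \cite{barenghi}. To our knowledge the conservative terms at this order, and the analytic results for the collision, are new.

We borrow two methods. The description of a core by local invariants comes from effective field theory \cite{gr,hnp}. The use of position shifts and of a time-nonlocal action comes from post-Newtonian gravity \cite{ds,djs}. Our calculation is a matched asymptotic expansion at fixed $N$, with no incoming sound. We do not prove error bounds for the partial differential equation, and all orders are quoted up to powers of $\log\epsilon$.

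Section \ref{sec:gp} fixes notation, and Section \ref{sec:action} gives the action and the equations of motion. Sections \ref{sec:two} and \ref{sec:three} apply them to two and three vortices. Section \ref{sec:turb} is a heuristic discussion of turbulence. The computations are in the appendices.

\section{Gross-Pitaevskii Equation}\label{sec:gp}

We set $\hbar$ and the atomic mass to one, and divide the action by the background density. With $\psi=\sqrt\rho\,\ee^{\ii\theta}$, the Lagrangian density is
\begin{equation}
\mathcal L=\rho p-\frac12|\nabla\sqrt\rho|^2-\frac{(\rho-1)^2}{4\xi^2},
\qquad p\equiv-\partial_t\theta-\frac12|\nabla\theta|^2 . \label{gp}
\end{equation}
It is Galilean invariant pointwise. The speed of sound is $c=1/(\sqrt2\,\xi)$. Away from the cores $\rho=1+2\xi^2p+\mathcal O(\xi^4)$, and eliminating $\rho$ gives
\begin{equation}
\mathcal L=p+\xi^2p^2-\frac{\xi^4}{2}|\nabla p|^2+\mathcal O(\xi^6). \label{bulk}
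\end{equation}
A single vortex is $\psi=F(r/\xi)\ee^{\pm\ii\vartheta}$, where
\begin{equation}
F''+\frac{F'}r-\frac F{r^2}+F(1-F^2)=0,\qquad F^2=1-\frac1{r^2}-\frac2{r^4}+\cdots\quad(r\to\infty). \label{profile}
\end{equation}
Its energy inside a radius $a\gg\xi$ is $\pi\log(\alpha a/\xi)$, with $\alpha\approx1.464$ \cite{ps}.

\subsection{The Point Vortex Flow}

Let the vortices have windings $\Gamma_n=\pm1$ and positions $z_n=x_n+\ii y_n$. We write $z_{mn}=z_m-z_n$, $\zeta_n=z-z_n$ and $\vartheta_n=\arg\zeta_n$. The leading phase is $\theta_\PV=\sum_n\Gamma_n\vartheta_n$. Its velocity, as a complex number, is $\ii\bar w$, where $w=\sum_n\Gamma_n/\zeta_n$. Near vortex $n$,
\begin{equation}
w=\frac{\Gamma_n}{\zeta_n}+u_n+s_n\zeta_n+\cdots,\qquad
u_n=\sum_{m\ne n}\frac{\Gamma_m}{z_{nm}},\qquad
s_n=-\sum_{m\ne n}\frac{\Gamma_m}{z_{nm}^2}.
\end{equation}
Thus $\ii\bar u_n$ is the ambient velocity and $s_n$ is the ambient strain. The value of $p$ on $\theta_\PV$ is the incompressible pressure,
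\begin{equation}
P=\Re f-\frac12|w|^2,\qquad f=\sum_n\frac{\Gamma_nb_n}{\zeta_n},\qquad b_n=-\ii\dot z_n .
\end{equation}
The ambient pressure at vortex $n$ is
\begin{equation}
P_n=\Re f_n-\frac12|u_n|^2,\qquad f_n=\sum_{m\ne n}\frac{\Gamma_mb_m}{z_{nm}} .
\end{equation}

\subsection{The Point Vortex Action and Redundant Terms}\label{sec:red}

With double sums running over ordered pairs, the leading Lagrangian is
\begin{equation}
L_0=-2\pi\sum_n\Gamma_nx_n\dot y_n+\pi\sum_{m\ne n}\Gamma_m\Gamma_n\log|z_{mn}|-\pi N\log\frac\alpha\xi .
\end{equation}
Its variation with respect to $\bar z_n$ is $\ii\pi\Gamma_n\delta_n$, where
\begin{equation}
\delta_n\equiv\dot z_n-\ii\bar u_n .
\end{equation}
``On shell'' will mean $\delta_n=0$.

We call a term in the action \emph{redundant} if it has the form $\xi^2\mathcal O(\delta^2)$ or $\xi^4\mathcal O(\delta)$. Write the corrected equation of motion schematically as $\mathcal E\equiv\delta+\xi^2\eta=0$. Then
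\begin{equation}
\xi^2A\delta^2+\xi^4B\delta=\mathcal E\left[\xi^2A(\delta-\xi^2\eta)+\xi^4B\right]+\mathcal O(\xi^6).
\end{equation}
A shift of the positions proportional to the bracket removes this term. On solutions the shift is $\mathcal O(\xi^4/r_*^3)$. It relabels the vortices and leaves frequencies, energies and scattering data unchanged. We discard redundant terms and total time derivatives.

The offset between $z_n$ and the zero of $\psi$ is a Galilean invariant vector made from local data. The largest candidates are $\xi^2\delta_n$ and $\xi^4\ddot z_n$. Hence $z_n$ is the zero of $\psi$ up to $\mathcal O(\xi^4/r_*^3)$.

\section{The Effective Action}\label{sec:action}

We evaluate the GP action on a family of fields labelled by the trajectories. The family is chosen to solve the GP equation whenever the trajectories obey $\mathcal E=0$, so true trajectories are stationary points. Two such families differ by $\mathcal O(\mathcal E)$ and their actions by $\mathcal O(\mathcal E^2)$, so the choice does not matter. We use time-symmetric boundary conditions for sound in the action, and restore outgoing ones in the equations of motion.

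The plane splits into the cores $|\zeta_n|<a$, the wave zone $|z|>R$, and the near zone between them, with
\begin{equation}
\xi\ll a\ll r_*\ll R\ll r_*/\epsilon .
\end{equation}
Each region contributes a series in powers and logarithms of $a$ and $R$. The sum depends on neither radius, so nonzero powers cancel. We keep only the remaining terms, which we call the finite part. All spatial integrals below denote finite parts over the near zone.

\subsection{The First Correction to the Phase}

In the near zone, $\theta=\theta_\PV+\xi^2\phi+\xi^4\tilde\phi+\cdots$. The fourth-order action requires $\phi$ everywhere, on shell, but $\tilde\phi$ only at the edges of the zone. The continuity equation gives
\begin{equation}
\nabla^2\phi=-2D_tP,\qquad D_t\equiv\partial_t+\nabla\theta_\PV\cdot\nabla=\partial_t+\ii\bar w\partial-\ii w\bar\partial , \label{poisson}
\end{equation}
where $\partial=\partial/\partial z$. The source is
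\begin{equation}
D_tP=-\partial_t^2\theta_\PV-\partial_t|w|^2-\Re(\ii\bar w^2\partial w)
=\Im\sum_n\Gamma_n\left[\frac{\ddot z_n}{\zeta_n}+\frac{(\dot z_n-\ii\bar w)^2}{\zeta_n^2}\right]. \label{source}
\end{equation}
Partial fractions give
\begin{equation}
w^2=\sum_m\left[\frac1{\zeta_m^2}+\frac{2\Gamma_mu_m}{\zeta_m}\right],\qquad
fw=\sum_m\left[\frac{b_m}{\zeta_m^2}+\frac{\Gamma_m(b_mu_m+f_m)}{\zeta_m}\right]. \label{pf}
\end{equation}
On shell, therefore, $(\dot z_n-\ii\bar w)^2=\dot z_n^2+\sum_m(2\ii\Gamma_m\dot z_{mn}/\bar\zeta_m-1/\bar\zeta_m^2)$. The term $m=n$ drops out of the imaginary part in (\ref{source}). Define $e_n=\zeta_n/\bar\zeta_n$ and $\ell_n=\log|\zeta_n|^2$. The identities
\begin{equation*}
\partial\bar\partial(\bar\zeta_n\ell_n)=\frac1{\zeta_n},\quad
\partial\bar\partial\bar e_n=-\frac1{\zeta_n^2},\quad
\partial\bar\partial(e_m\bar e_n)=-\frac{|z_{mn}|^2}{\zeta_n^2\bar\zeta_m^2},\quad
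\partial\bar\partial\Big(\frac{\zeta_m}{\zeta_n}\ell_m\Big)=\frac{z_{mn}}{\zeta_n^2\bar\zeta_m}
\end{equation*}
show that (\ref{poisson}) is solved by
\begin{equation}
\phi=-\frac12\Im\Bigg\{\sum_n\Gamma_n\left(\ddot z_n\bar\zeta_n\ell_n-\dot z_n^2\bar e_n\right)
+\sum_{m\ne n}\Gamma_n\left[\frac{e_m\bar e_n}{|z_{mn}|^2}
+2\ii\Gamma_m\frac{\dot z_{mn}}{z_{mn}}\frac{\zeta_m}{\zeta_n}\log\frac{|\zeta_m|^2}{|z_{mn}|^2}\right]\Bigg\}. \label{phi}
\end{equation}
Each term is bounded at every vortex. The sum is also bounded at infinity. Indeed, its growing terms are proportional to time derivatives of $\sum\Gamma_nz_n$, of $\Im\sum\Gamma_n\bar z_n\dot z_n=\frac12\sum_{m\ne n}\Gamma_m\Gamma_n$, and of the point vortex energy, all of which are constant.

No nonconstant harmonic function may be added. A pole $\xi^2\zeta_n^{-k}$ would need a local coefficient of dimension (length)$^{k-2}$ and spin $k$, and the only one is $\delta_n$. A term $\xi^2\ell_n$ would carry a flux of atoms out of a core, whereas the number missing from a core varies only at order $\xi^4$. Growing terms are induced by the wave zone only at order $\xi^4$ (Appendix \ref{app:wave}). An additive function of time drops out below.

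Near a vortex, (\ref{source}) gives $D_tP\simeq3\Im(s_ne_n)/|\zeta_n|^2$, so that
\begin{equation}
\phi=\text{constant}+\tfrac32\Im(s_ne_n)+\mathcal O(|\zeta_n|\log|\zeta_n|). \label{philocal}
\end{equation}

\subsection{Summary of Results}

A core enters through two lengths (Appendix \ref{app:core}). Its response to pressure is set by
\begin{equation}
\xi_1=\frac{\xi}{\alpha\sqrt\ee}\approx0.414\,\xi .
\end{equation}
Its response to strain is set by a length $\xi_2$. The pure number $\xi_2/\xi$ is defined by the radial problem (\ref{ode})--(\ref{gexp}). We have not evaluated it numerically. The results on radiation and scattering do not depend on it.

Adding the contributions of Appendices \ref{app:core}--\ref{app:wave} gives our main result,
\begin{equation}
S_{\mathrm{eff}}=\int\dd t\,\left(L_0+\xi^2L_1+\xi^4L_2\right)+S_{\mathrm{tail}}+\mathcal O(\xi^6).
\end{equation}
The second-order Lagrangian is
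\begin{align}
L_1=\pi\Re\Bigg\{&\sum_{m,n}\Gamma_m\Gamma_nG_{mn}\left(u_m\bar u_n+\tfrac12b_m\bar b_n-b_mu_m-f_m\right)+\sum_nb_nu_n\notag\\
&-\sum_{m\ne n}\left(\frac{\Gamma_n\bar u_n}{z_{mn}}+\frac{\Gamma_m\Gamma_n}2\,b_mb_n\frac{\bar z_{mn}}{z_{mn}}\right)\Bigg\}, \label{L1}
\end{align}
with $G_{mn}=\log(R^2/|z_{mn}|^2)$ for $m\neq n$, and $G_{nn}=\log(R^2/\xi_1^2)$. It includes all three- and four-body forces, yet takes only $\mathcal O(N^2)$ operations to evaluate. The fourth-order terms are
\begin{align}
L_2&=W+\pi\sum_n\left[\left(\frac92\log\frac a{\xi_2}-\frac38\right)|s_n|^2-P_n^2-\Gamma_n\Im(\dot{\bar z}_n\ddot z_n)\right],
\qquad W=\frac12\int|\nabla\phi|^2, \label{L2}\\
S_{\mathrm{tail}}&=-\frac{\xi^4}{16}\int\dd\omega\,\big|(\ddot M)_\omega\big|^2\left(\log|\omega\tau|+\gamma\right),
\qquad M=\sum_n\Gamma_nz_n^2,\qquad\tau=\frac R{2c\sqrt\ee}. \label{tail}
\end{align}
Here $X_\omega=\int\dd t\,\ee^{\ii\omega t}X$, and $\gamma$ is Euler's constant. We evaluate $L_2$ on shell, so it is a function of the positions alone. Appendix \ref{app:W} reduces $W$, for every $N$, to a finite sum of residues containing only logarithms and dilogarithms.

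The auxiliary radii cancel, which checks the calculation. By (\ref{philocal}), $W$ contains $-\frac{9\pi}2\log a\sum|s_n|^2$. This cancels the explicit logarithm in (\ref{L2}), whose coefficient comes from the radial problem. Similarly $W$ contains $\frac\pi8|\ddot M|^2\log R$, which cancels against (\ref{tail}). The dependence of $L_1$ on $R$ is $\pi\log R\,|\sum\Gamma_n\delta_n|^2$, which is redundant.

With outgoing sound, the equations of motion are
\begin{align}
\dot z_n&=\ii\bar u_n+\frac{\ii\Gamma_n}\pi\frac{\delta}{\delta\bar z_n}\int\dd t\,(\xi^2L_1+\xi^4L_2)+\frac{\ii\xi^4}4\bar z_n\mathcal R(t), \label{eom}\\
\mathcal R(t)&=\int_0^\infty\dd t'\,\log\frac{t'}\tau\;M^{(5)}(t-t'), \label{mem}
\end{align}
where $M^{(5)}$ is the fifth time derivative. Time derivatives on the right are to be eliminated iteratively. The local terms conserve an energy $E$, and the memory term does work $\dot E=\frac\pi4\xi^4\Re(\dot{\bar M}\mathcal R)$. Since $\mathcal R_\omega=-\omega^4M_\omega[\log(-\ii\omega\tau)+\gamma]$, the total change is
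\begin{equation}
\Delta E=-\frac{\pi\xi^4}{16}\int\dd\omega\,|\omega|\,\big|(\ddot M)_\omega\big|^2 . \label{loss}
\end{equation}
This is the quadrupole law of planar vortex sound \cite{howe}.

Let us compare with \cite{ls}. The core size enters $L_1$ through
\begin{equation}
-2\pi\log\xi_1\sum_n\left(\tfrac12|\delta_n|^2-P_n\right).
\end{equation}
The first term is redundant, and is the one found in \cite{ls}. The second couples the ambient pressure to the atoms missing around each vortex. It is absent from \cite{ls} because the action of the ansatz was evaluated there at uniform density. Up to a total derivative, $P_n=\frac12|\dot z_n|^2-\frac12|\delta_n|^2$. This term therefore gives each vortex the negative mass $-2\pi\xi^2\log(r_*/\xi)$ of a bubble. We will see that it changes the motion.

\section{Dynamics of Two Vortices}\label{sec:two}

In this section $d=|z_{12}|$ and $\Lambda=\log(d/\xi_1)$.

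\subsection{Vortex-Antivortex Pair}

Take $\Gamma_1=-\Gamma_2=1$, $z_{12}=d$ and $\dot z_1=\dot z_2=-\ii v$. Then $\ddot M=0$, so there is no memory force and the pair moves steadily. We have
\begin{equation}
L_0=2\pi\left(vd-\log\frac{\alpha d}\xi\right),\qquad
\frac{L_1}\pi=4\Lambda\left(\frac1{d^2}+\frac{v^2}2-\frac{2v}d\right)+\frac{2v}d-\frac2{d^2}+v^2 .
\end{equation}
The derivative $\partial_dL_1$ vanishes at $v=1/d$, so $vd=1+\mathcal O(\epsilon^4)$. The same cancellation occurs in a classical gas \cite{leppington,lch}. Appendix \ref{app:W} gives
\begin{equation}
L_2=\frac\pi{d^4}\left(9\log\frac d{\xi_2}-\frac72\right). \label{L2pair}
\end{equation}
Because $d$ is not corrected at order $\xi^2$, we find the stationary value of the Lagrangian through order $\xi^4$ by putting $d=1/v$. With $\lambda=\log(\alpha/v\xi)$ and $\lambda_2=\log(1/v\xi_2)$,
\begin{equation}
\frac{L(v)}{2\pi}=1-\lambda-\xi^2v^2\lambda+\xi^4v^4\left(\frac92\lambda_2-\frac74\right).
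\end{equation}
This equals $v\Pi-E$, where $\Pi=L'(v)$ is the momentum. (Dropping the total derivative $\partial_t(\theta-\theta_\PV)$ from $\mathcal L$ is the usual renormalization of the momentum of a solitary wave.) The slow end of the Jones-Roberts branch \cite{jr} is therefore
\begin{subequations}\label{JR}
\begin{align}
E&=2\pi\left[\lambda+\xi^2v^2(1-\lambda)+\xi^4v^4\left(\frac{27}2\lambda_2-\frac{39}4\right)+\cdots\right],\\
\Pi&=\frac{2\pi}v\left[1+\xi^2v^2(1-2\lambda)+\xi^4v^4\left(18\lambda_2-\frac{23}2\right)+\cdots\right].
\end{align}
\end{subequations}

An exact identity tests the second-order terms. Far from any planar GP solitary wave \cite{jr,gravejat},
\begin{equation}
\theta\simeq\frac{Ay}{y^2+(1-2\xi^2v^2)x^2},\qquad
2\pi A\sqrt{1-2\xi^2v^2}=2\xi^2vE+(1-\xi^2v^2)\Pi .
\end{equation}
Inserting (\ref{JR}) gives $vA=1+\xi^2v^2+\mathcal O(\xi^4)$. Independently, (\ref{phi}) gives $\theta\simeq(d/r)\sin\vartheta\,[1+\xi^2v^2(1+2\cos^2\vartheta)]$, which is the same result. The agreement requires both the logarithm in $L_1$ and our value of $\xi_1$.

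\subsection{Corotating Pair}

For $\Gamma_1=\Gamma_2=1$ and angular velocity $\Omega$, put $v=\Omega d/2$. Up to a constant and a total derivative,
\begin{equation}
L_0=-\frac\pi2\Omega d^2+2\pi\log d,\qquad
\frac{L_1}\pi=4\Lambda\left(\frac1{d^2}+\frac{v^2}2\right)+\frac{2v}d+\frac2{d^2}+v^2 .
\end{equation}
Varying $d$ at fixed $\Omega$ gives
\begin{equation}
\Omega=\frac2{d^2}\left[1-\frac{2\xi^2}{d^2}\left(\log\frac d{\xi_1}-1\right)+\mathcal O(\epsilon^4)\right].
\end{equation}
Here $d$ is the distance between the zeros of $\psi$, so the logarithm is observable. The memory force removes energy at the rate $32\pi^2\xi^4/d^6$. This gives $d^6=d_0^6+96\pi\xi^4t$, the known $t^{1/6}$ spreading \cite{os}.

\section{Dynamics of Three Vortices}\label{sec:three}

Now let a pair of size $d$ arrive from far away and scatter off a third vortex. By reflection symmetry we may take $\Gamma=(1,1,-1)$. Long before and long after the collision, $E$ is a constant plus the energy of a free pair, which is $2\pi\log d$ at leading order. Thus $L_1$ and $L_2$ cannot change the final size, and $\Delta d/d=\Delta E/2\pi$. It remains to evaluate (\ref{loss}) on the point vortex orbit, which is integrable \cite{grobli,aref}.

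Choose the origin so that $z_3=z_1+z_2$. Then
\begin{equation}
M=-2z_1z_2,\qquad u_1=\frac{z_1}{z_2z_{12}},\qquad u_2=-\frac{z_2}{z_1z_{12}} .
\end{equation}
The energy and the angular impulse $\sum\Gamma_n|z_n|^2$ give the constants
\begin{equation}
d=\frac{|z_1z_2|}{|z_{12}|},\qquad\beta=-\frac{\Re(z_1\bar z_2)}{d^2}.
\end{equation}
The number $\beta$ is the impact parameter in units of $d$. It vanishes when the positive member of the pair is aimed straight at the target.

Set $d=1$, and write $z_1\bar z_2=-\beta+\ii Y$ and $M=2K\ee^{\ii\sigma}$. Then $K^2=\beta^2+Y^2$ and $|z_1|^2+|z_2|^2=K^2-2\beta$. The point vortex equations give
\begin{equation}
\frac{\dot M}M=\frac{\ii\bar u_1}{z_1}+\frac{\ii\bar u_2}{z_2}
=\frac{Y(|z_1|^2-|z_2|^2)+\ii(2Y^2-\beta K^2)}{K^4}.
\end{equation}
The real and imaginary parts yield
\begin{equation}
\dot Y^2=\frac{(K^2-2\beta)^2-4K^2}{K^4},\qquad
\dot\sigma=\frac{2-\beta}{K^2}-\frac{2\beta^2}{K^4}. \label{reduced}
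\end{equation}
An orbit from $|Y|=\infty$ meets a double zero of $\dot Y^2$ only for $\beta=-\frac12$ and $\beta=4$. These are the two trapped orbits of \cite{aref}, and we exclude them. For every other $\beta$ the orbit returns to $|Y|=\infty$ and a pair leaves, possibly after an exchange of partners. Restoring $d$, we find at fixed $\beta$
\begin{equation}
\frac{\Delta d}d=-C(\beta)\frac{\xi^4}{d^4}+\mathcal O\!\left(\frac{\xi^6}{d^6}\right),\qquad
C(\beta)=\frac1{32}\int\dd\omega\,|\omega|\,\big|(\ddot M)_\omega\big|^2, \label{shrink}
\end{equation}
with $M$ determined by (\ref{reduced}). The function $C$ is independent of the core structure.

We can decide exactly when $C$ vanishes. If $C=0$, then $\ddot M=0$ at all times, so $\Im(\bar M\dot M)$ is constant. But by (\ref{reduced}),
\begin{equation}
\Im(\bar M\dot M)=4K^2\dot\sigma=4(2-\beta)-\frac{8\beta^2}{K^2},
\end{equation}
and $K$ is not constant. Hence $\beta=0$. Conversely, for $\beta=0$ the solution of (\ref{reduced}) is $M=2(2+\ii t)$, up to a constant phase and a time shift, and so $C=0$. This is Gr\"obli's solution, in which all three vortices move along straight lines \cite{grobli}. We conclude that \emph{the pair shrinks in every scattering event with $\beta\neq0$}, while the collision with $\beta=0$ is silent at this order.

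Appendix \ref{app:C} evaluates two limits:
\begin{equation}
C(\beta)\simeq\frac{3\pi^2}{32}\beta^2\quad(\beta\to0),\qquad
C(\beta)\simeq\frac{21\pi^2}{8\beta^4}\quad(|\beta|\to\infty). \label{Climits}
\end{equation}
In particular, a pair that passes a vortex at a distance $D\gg d$ loses the fraction $\frac{21\pi^2}8(\xi/D)^4$ of its size, whatever that size is.

\section{Turbulence}\label{sec:turb}

This section is heuristic. By (\ref{shrink}), each collision lowers $d^4$ by $4C\xi^4$. Consider a small pair in a sparse gas of vortices of density $n$. Its speed is $1/d$, so collisions in a range $\dd\beta$ occur at the rate $n\,\dd\beta$. If we treat them as independent, and neglect the exchange of energy with the rest of the gas, then
\begin{equation}
d(t)^4\approx d(0)^4-4\kappa n\xi^4t,\qquad\kappa=\int\dd\beta\,C(\beta).
\end{equation}
The integral converges at large $|\beta|$ by (\ref{Climits}). Near the trapped orbits the collision time grows only logarithmically, so we expect integrable singularities there.

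The pair then reaches $d\sim\xi$, where our expansion ends and annihilation becomes possible, after about $(d/\xi)^4/4\kappa$ turnover times $1/n$. For $d\sim r_*$ this is a long time, which supports the suggestion in \cite{ls} that a dilute gas can develop an inverse cascade. Small pairs are removed much sooner, even at zero temperature.

\section{Conclusion}

Equations (\ref{L1})--(\ref{mem}) describe any number of well separated GP vortices through relative order $\epsilon^4$. They complete the second-order action of \cite{ls}, correct its statement about logarithms, and add the next order. The persistence of an isolated pair survives. In the presence of a third vortex the pair loses size according to (\ref{shrink}).

Two natural tasks remain. One is to compute the number $\xi_2/\xi$ and to tabulate $C(\beta)$, both of which need only ordinary differential equations. The other is to extend the estimates of \cite{djm} far enough to make (\ref{eom}) a theorem.

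\appendix

\section{The Cores}\label{app:core}

The disc $|\zeta_n|<a$ moves with its vortex, and the flow around it varies slowly on the core time scale $\xi^2$. The finite part of its Lagrangian is therefore an expansion in local, Galilean invariant scalars. The building blocks, with their dimensions in inverse length, are $\delta_n$ (1), $P_n$ and $s_n$ (2), and $\ddot z_n$ and higher gradients of the flow (3 or more). A time derivative adds 2. A scalar of dimension $k$ comes with $\xi^k$.

At order $\xi^2$ the scalars are $P_n$ and the redundant $|\delta_n|^2$. At order $\xi^4$ they are $P_n^2$, $|s_n|^2$, the total derivative $\dot P_n$, and redundant terms. Three coefficients are thus needed. They are the same for both windings by reflection symmetry, and we fix them with two stationary problems.

\subsection{Response to Pressure}

A uniform $\partial_t\theta=-P_n$ in (\ref{gp}) changes the background density to $\varrho=1+2\xi^2P_n$ and the healing length to $\xi/\sqrt\varrho$. By rescaling, the finite part is
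\begin{equation}
-\pi\varrho\log\frac{\alpha a\sqrt\varrho}\xi
=-\pi\log\frac{\alpha a}\xi-2\pi\xi^2P_n\log\frac a{\xi_1}-\pi\xi^4P_n^2+\cdots. \label{coreP}
\end{equation}
The sum of all finite parts is independent of $a$, so we may formally set $a=\xi_1$. This removes the second term, and with it any contribution from the $\mathcal O(\xi^2)$ correction to $P_n$.

\subsection{Response to Strain}

Set $\xi=1$ and take a static real strain $s$, with $P_n=0$. To first order in $s$,
\begin{equation}
\sqrt\rho=F(r)\left[1+\tfrac12s\,h(r)\cos2\vartheta\right],\qquad\theta=\vartheta+\tfrac12s\,g(r)\sin2\vartheta .
\end{equation}
The linearized GP equation is
\begin{equation}
\mathsf Dg=\frac{4h}{r^2},\qquad\mathsf Dh=\frac{4g}{r^2}+2F^2h,\qquad
\mathsf D=\partial_r^2+\left(\frac1r+\frac{2F'}F\right)\partial_r-\frac4{r^2}. \label{ode}
\end{equation}
Two solutions are regular at the origin, with $g+h\sim r^2$ and $g-h\sim1$ respectively. At infinity only one solution grows exponentially, so some nonzero regular combination does not. It must have $g\sim r^2$. Otherwise it would be bounded, and the only bounded zero modes of the vortex are translations and phase rotations \cite{pr}. By the same argument it is unique once we require $g/r^2\to1$.

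From (\ref{profile}), $2F'/F=2r^{-3}+10r^{-5}+\cdots$. Insert $g=r^2+g_0+r^{-2}(g_1\log r+\text{constant})+\cdots$ and $h=h_0+h_1r^{-2}+\cdots$ into (\ref{ode}). Successive orders give
\begin{equation*}
0=4+2h_0,\qquad4-4g_0=4h_0,\qquad-4h_0=4g_0+2h_1-2h_0,\qquad20-4g_1=4h_1 .
\end{equation*}
Hence
\begin{equation}
g=r^2+3+\frac9{r^2}\log\frac r{\xi_2}+\cdots,\qquad h=-2-\frac4{r^2}+\cdots, \label{gexp}
\end{equation}
which defines $\xi_2$. The constant $3$ reproduces (\ref{philocal}). The next term gives the leading singularity of $\tilde\phi$:
\begin{equation}
\tilde\phi\simeq\frac92\,\frac{\Im(s_ne_n)}{|\zeta_n|^2}\log\frac{|\zeta_n|}{\xi_2}. \label{phitilde}
\end{equation}

On a solution, the $\mathcal O(s^2)$ Lagrangian of the disc is a boundary term:
\begin{equation}
-\frac{\pi s^2}8\,a\left[F^2gg'+Fh(Fh)'\right]_{r=a}-2\pi aF'(a)A_2(a).
\end{equation}
The first part is the second variation on the first-order field. The other is the first variation on the second-order field, and $A_2$ is the angular mean of the $\mathcal O(s^2)$ part of $\sqrt\rho$. Since $\sqrt\rho\simeq1+p$ at large $r$, we have $A_2\simeq-s^2a^2/2$. Also $F'\simeq a^{-3}$, the term containing $h$ decays, and
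\begin{equation*}
aF^2gg'=(1-a^{-2}-2a^{-4}+\cdots)(2a^4+6a^2+9+\cdots)=2a^4+4a^2-1+\cdots.
\end{equation*}
Restoring $\xi$, the finite part is
\begin{equation}
\left(\tfrac18+1\right)\pi\xi^4|s_n|^2 . \label{cores}
\end{equation}

\section{The Near Zone}\label{app:near}

The flow $\nabla\theta_\PV$ is incompressible. For any single-valued $X$, therefore,
\begin{equation}
-\int D_tX=-\frac{\dd}{\dd t}\int X+\sum_n\oint_{|\zeta_n|=a}Xv_r\,\dd l-\oint_{|z|=R}Xv_r\,\dd l , \label{reynolds}
\end{equation}
where $v_r$ is the radial velocity relative to the circle. On shell $v_r=a\Im(s_ne_n)+\mathcal O(a^2)$ at a core. At the outer edge $v_r=\mathcal O(R^{-2})$.

\subsection{Second Order}

The coefficient of $\xi^2$ in (\ref{bulk}) is $P^2-D_t\phi$. We extend $\phi$ off shell as a bounded function, so $D_t\phi$ contributes only a total derivative. Thus $L_1=\int P^2$ at $a=\xi_1$, where
\begin{equation}
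P^2=\tfrac14|w^2|^2-\Re(fw\bar w)+\tfrac12|f|^2+\tfrac12\Re f^2 . \label{P2}
\end{equation}
By (\ref{pf}), only integrals with two centres are needed. We use Stokes' theorem, $\int\bar\partial X=\frac1{2\ii}\oint X\dd z$, with $1/\bar\zeta_n=\bar\partial\ell_n$. For $m\ne n$ it gives
\begin{equation}
\int\frac1{\zeta_m\bar\zeta_n}=\pi G_{mn},\qquad
\int\frac1{\zeta_m^2\bar\zeta_n}=-\frac\pi{z_{mn}},\qquad
\int\frac1{\zeta_m^j\bar\zeta_n^k}=0\;\;(j,k\ge2),\qquad
\int\frac1{\zeta_m\zeta_n}=-\pi\frac{\bar z_{mn}}{z_{mn}} . \label{table}
\end{equation}
The second and third are derivatives of the first, and the last follows from $\int\zeta_n^{-1}=-\pi\bar z_n$. For $m=n$ the first is $\pi\log(R^2/a^2)$ and the others vanish. Hence
\begin{align*}
\frac14\int|w^2|^2&=\pi\sum_{m,n}\Gamma_m\Gamma_nG_{mn}u_m\bar u_n-\pi\Re\sum_{m\ne n}\frac{\Gamma_n\bar u_n}{z_{mn}},\\
\int fw\bar w&=\pi\sum_{m,n}\Gamma_m\Gamma_nG_{mn}(b_mu_m+f_m)-\pi\sum_nb_nu_n,\\
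\int|f|^2&=\pi\sum_{m,n}\Gamma_m\Gamma_nG_{mn}b_m\bar b_n,\qquad
\int f^2=-\pi\sum_{m\ne n}\Gamma_m\Gamma_nb_mb_n\frac{\bar z_{mn}}{z_{mn}} .
\end{align*}
Inserting these in (\ref{P2}) gives (\ref{L1}).

\subsection{Fourth Order}

Here we may work on shell. Using (\ref{poisson}), the coefficient of $\xi^4$ in (\ref{bulk}) is
\begin{align}
&-D_t\tilde\phi-\tfrac12|\nabla\phi|^2-2PD_t\phi-\tfrac12|\nabla P|^2\notag\\
&\qquad=\tfrac12|\nabla\phi|^2-D_t(\tilde\phi+2P\phi)+\tfrac12P\nabla^2P-\nabla^2\left(\tfrac12\phi^2+\tfrac14P^2\right).
\end{align}
The first term on the right gives $W$. The last has no finite part, because neither $\phi^2$ nor $P^2$ contains a term $r^0\log r$ at an edge of the zone.

For the second term we use (\ref{reynolds}), with (\ref{philocal}), (\ref{phitilde}) and $P\simeq-1/2a^2$. Each core boundary gives
\begin{equation}
\pi|s_n|^2\left(\frac92\log\frac a{\xi_2}-\frac32\right).
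\end{equation}
Adding (\ref{cores}) turns $-\frac32$ into the $-\frac38$ of (\ref{L2}). The outer boundary gives $-\oint\tilde\phi v_r\dd l$, which we include in Appendix \ref{app:wave}.

For the third term, write $w'=\partial w$. Since $\nabla^2P=-2|w'|^2$,
\begin{equation}
\frac12\int P\nabla^2P=\frac12\int|ww'|^2-\Re\int fw'\,\overline{w'} .
\end{equation}
The function $ww'$ has no simple poles, so the first integral vanishes by (\ref{table}). In the second, only the simple poles of $fw'$ contribute. Their residues are
\begin{equation*}
-\Gamma_n\sum_{m\ne n}\frac{\Gamma_m(b_n-b_m)}{z_{nm}^2}=-\ii\Gamma_n\dot u_n=\Gamma_n\ddot{\bar z}_n ,
\end{equation*}
and $\int\overline{w'}/\zeta_n=-\pi\bar u_n=\ii\pi\dot z_n$. The result is $-\pi\sum\Gamma_n\Im(\dot{\bar z}_n\ddot z_n)$. Together with the last term of (\ref{coreP}), this completes (\ref{L2}).

\subsection{The Integral $W$}\label{app:W}

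Integration by parts gives $W=\int\phi\,D_tP$, which can be done by the residue method for single-valued functions \cite{schnetz}. Take partial fractions in $\bar z$. By (\ref{source}) and (\ref{phi}), the integrand becomes a finite sum of terms $Q(z)\bar\zeta_m^j$ and $Q(z)\bar\zeta_m^j\ell_k$. Here $j$ is an integer, and $Q$ is rational with poles only at vortices. Each term has a single-valued $\bar\partial$-primitive. For $j\ne-1$ it is found by integrating by parts. For $j=-1$ we use
\begin{equation}
\frac1{\bar\zeta_m}=\bar\partial\ell_m,\qquad
\frac{\ell_m}{\bar\zeta_m}=\frac12\bar\partial\ell_m^2,\qquad
\frac{\ell_k}{\bar\zeta_m}=\bar\partial\left[2\ii\mathcal D(q)+\frac12\log|q|^2\log|1-q|^2+\ell_m\log|z_{km}|^2\right].
\end{equation}
In the last formula $k\ne m$ and $q=\zeta_m/z_{km}$, and $\mathcal D(q)=\Im\mathrm{Li}_2(q)+\arg(1-q)\log|q|$ is the Bloch-Wigner dilogarithm. Let $H$ be the sum of the primitives. Stokes' theorem gives
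\begin{equation}
W=\pi\,[z^{-1}]H-\pi\sum_n[\zeta_n^{-1}]H .
\end{equation}
The brackets denote coefficients in the expansions at infinity and at $z_n$, with $\log|z|$ replaced by $\log R$ and $\log|\zeta_n|$ by $\log a$. So $W$ is a finite combination, with rational coefficients, of products of at most two logarithms and of the functions $\mathcal D(z_{nm}/z_{km})$.

For the vortex-antivortex pair a direct evaluation is shorter. Equation (\ref{phi}) reduces to
\begin{equation}
\phi=\frac{S_1-S_2+2S_{12}}{2d^2},\qquad S_n=\sin2\vartheta_n,\qquad S_{12}=\sin2(\vartheta_1-\vartheta_2).
\end{equation}
Let $\langle X,X'\rangle=\int\nabla X\cdot\nabla X'$ and $\nu=|\zeta_1|^2/d^2$. Since $\nabla^2S_1=-4S_1/|\zeta_1|^2$, we have $\langle S_1,X\rangle=2\pi\int\hat X\,\dd\nu/\nu$, where $\hat X$ is the coefficient of $\sin2\vartheta_1$ in $X$. Expanding $e_2=(\zeta_1+d)/(\bar\zeta_1+d)$ in geometric series gives
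\begin{equation*}
(\hat S_2,\hat S_{12})=(\nu^2-\nu,\;1-\nu)\quad(\nu<1),\qquad
(\hat S_2,\hat S_{12})=(1-\nu^{-1},\;\nu^{-2}-\nu^{-1})\quad(\nu>1).
\end{equation*}
Therefore
\begin{gather*}
\langle S_n,S_n\rangle=4\pi\log\frac Ra,\qquad\langle S_1,S_2\rangle=4\pi\log\frac Rd-3\pi,\\
\langle S_1,S_{12}\rangle=-\langle S_2,S_{12}\rangle=4\pi\log\frac da-3\pi,\qquad\langle S_{12},S_{12}\rangle=8\pi\log\frac da .
\end{gather*}
The last follows from the conformal map $\log(\zeta_1/\zeta_2)$ onto a cylinder of length $2\log(d/a)$. Summing, $W=\pi d^{-4}[9\log(d/a)-\frac94]$. With $|s_n|=1/d^2$, $P_n=1/2d^2$ and $\ddot z_n=0$, Eq.~(\ref{L2}) gives (\ref{L2pair}).

\section{The Wave Zone}\label{app:wave}

The wave zone is driven by the moments $M_k=\sum\Gamma_nz_n^k$. At a distance of one wavelength, $r_*/\epsilon$, the field of $M_k$ has size $\epsilon^k$. By (\ref{bulk}), each field beyond the second costs a further factor $\epsilon^2$ there. A term with $j$ moments is thus of order $\epsilon^{k_1+\cdots+k_j+2(j-2)}$.

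Terms with at most one time-dependent moment are constants, total derivatives or pure powers of $R$. Now $M_0$ is constant and $\dot M_1=\sum\Gamma_n\delta_n$. The dipole terms through order $\epsilon^4$ are therefore redundant, including the cross term with the $\mathcal O(\xi^2)$ dipole carried by $\phi$. There is no $\mathcal O(\xi^2)$ monopole, since $\phi$ is bounded. Only the term quadratic in $M=M_2$ remains, and linear acoustics suffices to compute it.

The quadrupole part of $\theta_\PV$ is $-\frac12\Im(M/z^2)$. It has two real components, with amplitudes $A=\frac12\Re M$ and $A=-\frac12\Im M$. At wavenumber $k=\omega/c>0$, the outgoing solution replaces $r^{-2}$ by
\begin{equation}
\mathcal G=\frac{\ii\pi k^2}4H_2^{(1)}(kr)=\frac1{r^2}+\frac{k^2}4-\frac{k^4r^2}{16}\left[\mathcal K(r)-\frac{\ii\pi}2\right]+\cdots,
\qquad\mathcal K(r)=\log\frac{kr}2+\gamma-\frac34 . \label{hankel}
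\end{equation}
The three terms match $\theta_\PV$, $\xi^2\phi$ and $\xi^4\tilde\phi$. The time-symmetric solution is the real part.

For each component and frequency, the action in $r>R$ is $\frac12\oint\theta\,\partial_r\theta\,\dd l=\frac\pi4|A|^2R\,\partial_R(\Re\mathcal G)^2$. Its finite part is $-\frac\pi{32}k^4|A|^2$. The boundary term $-\xi^4\oint\tilde\phi v_r\dd l$ from the near zone adds $-\frac\pi8k^4|A|^2\mathcal K(R)$. The sum is
\begin{equation}
-\frac\pi8k^4|A|^2\left(\log\frac{kR}2+\gamma-\frac12\right).
\end{equation}
We use $k^4=4\xi^4\omega^4$, add the two components and integrate with $\dd\omega/2\pi$. This gives (\ref{tail}).

The imaginary part of (\ref{hankel}) is regular at the origin. In the near zone it is an incompressible strain of order $\xi^4$,
\begin{equation}
\theta_{\mathrm{rad}}=-\frac{\xi^4}8\Im(\mathcal R_{\mathrm{rad}}\,\bar z^2),\qquad
(\mathcal R_{\mathrm{rad}})_\omega=\frac{\ii\pi}2\,\mathrm{sgn}(\omega)\,\omega^4M_\omega ,
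\end{equation}
which advects vortex $n$ with velocity $\frac\ii4\xi^4\bar z_n\mathcal R_{\mathrm{rad}}$. Varying (\ref{tail}) gives a velocity of the same form, with $-(\log|\omega\tau|+\gamma)$ in place of $\frac{\ii\pi}2\mathrm{sgn}(\omega)$. The two multipliers add up to
\begin{equation*}
-\log(-\ii\omega\tau)-\gamma=-\ii\omega\int_0^\infty\dd t'\,\ee^{\ii(\omega+\ii0)t'}\log\frac{t'}\tau ,
\end{equation*}
which gives the memory term in (\ref{eom}).

\section{Limits of the Loss Coefficient}\label{app:C}

We set $d=1$, ignore constant phases of $M$, and write $\Theta$ for the step function.

For small $\beta$, Eq.~(\ref{reduced}) gives $\dot K^2=1-(2+\beta)^2/K^2$ and $\dot\sigma=(2-\beta)/K^2$, up to $\mathcal O(\beta^2)$. So $K^2=t^2+(2+\beta)^2$ and $\sigma=(1-\beta)\arctan[t/(2+\beta)]$. To first order in $\beta$,
\begin{equation}
M=2(2+\beta+\ii t)-2\ii\beta(2+\ii t)\arctan\frac t2,\qquad
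\ddot M=4\beta\left[\frac1{4+t^2}+\frac1{(2-\ii t)^2}\right].
\end{equation}
Then $(\ddot M)_\omega=2\pi\beta\,\ee^{-2|\omega|}[1+4|\omega|\Theta(-\omega)]$, and
\begin{equation}
C\simeq\frac{\pi^2\beta^2}8\int_0^\infty\dd\omega\,\omega\,\ee^{-4\omega}\left[1+(1+4\omega)^2\right]=\frac{3\pi^2}{32}\beta^2 .
\end{equation}

For large $|\beta|$, put $Y=\beta\tan\chi$. Equation (\ref{reduced}) gives $\dd t/\dd Y=1+2\beta/K^2+\mathcal O(K^{-2})$. Hence $t=Y+2\chi+\mathcal O(\beta^{-1})$ and $\sigma=-\chi-\beta^{-1}\sin2\chi+\mathcal O(\beta^{-2})$. It follows that
\begin{equation}
M\simeq2(\beta-1-\ii t)+4\ii\chi+2\ee^{-2\ii\chi},\qquad
\dot M\simeq-2\ii+4\ii\beta\left[\frac1{t^2+\beta^2}+\frac1{(t-\ii\beta)^2}\right].
\end{equation}
Then $|(\ddot M)_\omega|=4\pi|\omega|\,\ee^{-|\beta\omega|}\,|1-2\beta\omega\,\Theta(\beta\omega)|$. With $x=2|\beta\omega|$,
\begin{equation}
C\simeq\frac{\pi^2}{32\beta^4}\int_0^\infty\dd x\,x^3\ee^{-x}\left[1+(1-x)^2\right]=\frac{21\pi^2}{8\beta^4}.
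\end{equation}

\end{document}
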